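# Superposition coding is not optimal for less noisy broadcast channels with four receivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Superposition coding achieves the capacity region of less noisy broadcast channels with two receivers (Körner and Marton) and with three (Nair and Wang). The case of four or more receivers has been open. We construct a finite four-receiver less noisy channel for which superposition coding is strictly suboptimal, as is its $n$-letter extension for every $n$. We also prove a capacity theorem that extends that of Nair and Wang. Together these results determine, for every number of receivers, exactly which links of the less noisy chain must be degraded to guarantee that superposition coding is optimal. The proofs are analytic.

## 1. The problem and the results

All alphabets are finite and logarithms are natural. We use the same letter for a channel and its output. For channels $A,B$ with input $X$, write $A\to B$ if $B$ is a stochastically degraded version of $A$. Write $A\succeq B$ ($A$ is *less noisy* than $B$) if $I(U;A)\ge I(U;B)$ whenever $U-X-(A,B)$ is a Markov chain.

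A broadcast channel $W=(Y_1,\dots,Y_K)$ is *less noisy* if $Y_1\succeq\dots\succeq Y_K$. We say that *link $k$ is degraded* if $Y_k\to Y_{k+1}$. Let $\mathcal C(W)$ be the capacity region for $K$ independent private messages. It depends only on the marginal channels $Y_k$.

The *superposition region* $\mathcal S(W)\subseteq\mathcal C(W)$ is the closure of the set of nonnegative rate tuples satisfying
$$R_k\le I(U_k;Y_k\mid U_{k+1}),\qquad 1\le k\le K,$$
for some Markov chain $U_K-\dots-U_2-X-(Y_1,\dots,Y_K)$. Here $U_1=X$ and $U_{K+1}$ is constant.

### Previous results

The equality $\mathcal C=\mathcal S$ is known in the following cases:

- all links are degraded (Bergmans [2], Gallager [4]);
- $K=2$ (Körner and Marton [7]);
- $K=3$ (Nair and Wang [8]);
- more generally, $W$ is *interleavable*: there are channels $E_1\to\dots\to E_{K-1}$ with $Y_k\succeq E_k\succeq Y_{k+1}$ for all $k$ [8].

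Nair and Wang left $K\ge4$ open, and the question is among the open problems of El Gamal and Kim [3, Chapter 5]. I know of no later resolution.

Suboptimality is known in other broadcast settings. Superposition coding fails for three more capable receivers [9] and for three receivers with two degraded message sets [10]. Huang, Liu and Liu [6] recently showed that Marton's inner bound fails for general two-receiver channels. These examples do not address less noisy chains, for which at least four receivers are needed. As in [6, 10], we compare an inner bound with its two-letter extension.

### New results

Let $W^n$ denote $n$ independent uses of $W$, viewed as one channel.

**Theorem 1.** There is a four-receiver less noisy broadcast channel $W$, with link 3 degraded, such that
$$\tfrac1n\mathcal S(W^n)\subsetneq\mathcal C(W)\qquad\text{for every }n\ge1 .$$

**Theorem 2.** Let $W$ be less noisy and let $1\le j\le K-1$. Suppose that $Y_1\to\dots\to Y_j$, and that there are channels $E_j\to\dots\to E_{K-1}$ with $Y_k\succeq E_k\succeq Y_{k+1}$ for $j\le k\le K-1$. Then $\mathcal C(W)=\mathcal S(W)$.

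The case $j=1$ is the theorem of Nair and Wang. The case $j=2$ covers every four-receiver less noisy channel with $Y_1\to Y_2$, including the non-interleavable example in [8].

**Theorem 3.** Let $K\ge3$ and $\mathcal D\subseteq\{1,\dots,K-1\}$. The following are equivalent.

1. $\mathcal C=\mathcal S$ for every $K$-receiver less noisy channel whose links in $\mathcal D$ are degraded.
2. At most one of the links $1,\dots,K-2$ lies outside $\mathcal D$.

If (2) fails, some channel in this class has $\frac1n\mathcal S(W^n)\ne\mathcal C(W)$ for every $n$.

We do not obtain a single-letter formula for $\mathcal C$ in general. Our counterexample has very large alphabets, and the gap we prove is very small.

### Relation to the information bottleneck

The construction has two points of contact with Benger, Asoodeh and Chen's study of the information bottleneck for Hamming channels [1], which builds on Witsenhausen [13].

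First, near the trivial solution, their optimum time-shares a base distribution with rare, distant ones, at the cost of one extra symbol. In Section 3 we use a rare extra input symbol, loosely suggested by this. Its weight can only be positive, and we exploit this to build an entropy inequality that holds for one letter and fails for two.

Second, the symmetry of a Hamming channel reduces their optimization over an auxiliary variable to a problem about a single input distribution. In Section 4, additive noise of Hamming weight at most one plays a similar role for three nested auxiliary variables.

No theorem of [1] is needed in the proofs.

## 2. Preliminaries

Let $H_A(p)$ be the output entropy of $A$ under input law $p$, and let $h$ be the binary entropy function. We use three standard facts.

**(F1)** $A\succeq B$ if and only if $H_A-H_B$ is concave [12]. Indeed, $I(U;A)-I(U;B)$ is the Jensen gap of this function. Consequently, if $A\succeq B$ and $(U,T)-X-(A,B)$, then $I(U;A|T)\ge I(U;B|T)$. Equivalently,
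$$H(A|T,U)-H(B|T,U)\le H(A|T)-H(B|T).$$

**(F2)** Both orders are preserved by products of channels. For $\succeq$, replace one factor at a time, using the chain rule and (F1).

**(F3)** For less noisy $W$, the region $\mathcal C(W)$ is the closure of $\bigcup_n\frac1n\mathcal S(W^n)$. Achievability is superposition coding for $W^n$, which is less noisy by (F2). The converse is Fano's inequality, with $U_k$ the tuple of messages $k,\dots,K$ for $k\ge 2$.

For $\lambda\in[0,\infty)^K$, put $\sigma_\lambda(W)=\max_{R\in\mathcal S(W)}\lambda\cdot R$. The region $\mathcal S(W)$ is compact, convex and downward closed in the nonnegative orthant, so these numbers determine it.

Replacing $U_k$ by $(U_k,\dots,U_K)$ changes no rate bound. We may therefore assume that $U_{k+1}$ is a function of $U_k$ for $k\ge2$. Expanding the mutual informations gives
$$\sum_{k=1}^K\lambda_kI(U_k;Y_k|U_{k+1})=\lambda_KH(Y_K)-\lambda_1H(Y_1|X)+\sum_{k=1}^{K-1}\varphi^Y_k(U_{k+1}),\tag{1}$$
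where
$$\varphi^Y_k(T)=\lambda_kH(Y_k|T)-\lambda_{k+1}H(Y_{k+1}|T).$$

A prime denotes a second use of a channel, with input $X'$ and independent noise.

**Mixtures.** Given weights $w_i\ge0$ with $\sum w_i\le1$, the channel $M=\sum w_iM_i$ chooses $i$ with probability $w_i$, independently of the input, and outputs $(i,M_i)$. With the remaining probability it outputs an erasure. Then
$$H_M=\text{const}+\sum_iw_iH_{M_i},\qquad I(M;M')=\sum_{i,j}w_iw_j\,I(M_i;M_j').\tag{2}$$

**Flags.** If $M$ is defined on the inputs $0,1$, let $M^*$ be the channel on $\{0,1,*\}$ that acts as $M$ on $\{0,1\}$ and outputs a new symbol on input $*$.

Let $p_{x,t}$ be the law under which $X=*$ with probability $t$, and $X$ is Bernoulli$(x)$ otherwise. Write $H_M(x)$ for the output entropy under a Bernoulli$(x)$ input. Then
$$H_{M^*}(p_{x,t})=h(t)+(1-t)H_M(x).\tag{3}$$
Flagging preserves degradation. It also preserves $\succeq$, as one sees by conditioning on whether $X=*$ and using (F1).

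## 3. An entropy inequality that fails for two letters

Put $(\beta_1,\beta_2,\beta_3)=(1,1,\tfrac{11}8)$.

**Proposition 4.** There are channels
$$A_1\succeq B_1\to A_2\succeq B_2\to A_3\to B_3\tag{4}$$
on $\{0,1,*\}$ and a function $\ell:\{0,1,*\}\to\mathbb R$ with the following properties.

(a) For every input law $p$,
$$F(p):=\sum_{k=1}^3\big[H_{A_k}(p)-\beta_kH_{B_k}(p)\big]+\mathbb E_p\,\ell(X)\le0 .$$

(b) For some joint law of $(X,X')$,
$$F^{(2)}:=\sum_{k=1}^3\big[H(A_k,A_k')-\beta_kH(B_k,B_k')\big]+\mathbb E\,\ell(X)+\mathbb E\,\ell(X')>0 .$$

### 3.1 Construction

Fix
$$\theta=\tfrac1{50},\qquad a=\tfrac{31}{10},\qquad w=\tfrac15,\qquad N=10^5 .$$
Two parameters remain. We will first choose $\eta\in(0,\frac14]$ small, and then choose $\varepsilon\in(0,1)$ small depending on $\eta$.

Let $D_+$ and $D_-$ have outputs in $\{0,1\}$, with
$$\Pr(D_\pm=1\mid X=x)=\eta\big(1\pm\theta(x-\varepsilon)\big)\quad(x=0,1),\qquad \Pr(D_\pm=1\mid X=*)=\tfrac12 .$$

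For $i\in\{0,1\}$, define a channel $G_i$ on inputs $x\in\{0,1\}$. It outputs each $j\in\{0,\dots,N\}$ with $j\equiv i\pmod 2$ with probability
$$2^{-N}\binom Nj\Big(x+\frac{j\varepsilon}N\Big),$$
and otherwise outputs $\perp$. For both values of $i$, the displayed probabilities sum to $x/2+\varepsilon/4<1$. Hence the $\perp$ terms cancel in $H_{G_1}-H_{G_0}$.

The partial fraction identity
$$\sum_{j=0}^N\frac{(-1)^j\binom Nj}{x+js}=\frac{N!\,s^N}{\prod_{j=0}^N(x+js)}$$
now gives, for $0<x\le1$,
$$(H_{G_1}-H_{G_0})''(x)=2^{-N}\sum_{j=0}^N\frac{(-1)^j\binom Nj}{x+j\varepsilon/N}=\frac{c_N}{\varepsilon}\,f\Big(\frac x\varepsilon\Big).\tag{5}$$
Here $c_N>0$ depends only on $N$, and
$$f(v)=\prod_{j=0}^N\frac{1+j/N}{v+j/N}.$$
Comparing factors shows that
$$f(v)\ge1\quad(0<v\le1),\qquad 0<f(v)\le\Big(\frac2{1+v}\Big)^{N+1}\quad(v\ge1).\tag{6}$$

Set $\kappa=24\eta\theta^2$ and $\gamma=\kappa\varepsilon/c_N$. Take $\varepsilon$ small enough that $\gamma\le1$, and define
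$$
\begin{aligned}
A_1&=(waD_++w\gamma G_0)^*, & B_1&=(waD_++w\gamma G_1)^*,\\
A_2&=(waD_+)^*, & B_2&=(2wD_-+wD_+)^*,\\
A_3&=2wD_-+wD_+, & B_3&=2wD_- .
\end{aligned}
$$

The idea is as follows. The third pair can contribute positively to $F(p_{x,t})$ only when $x<\varepsilon$. The first pair penalizes $x<\varepsilon$ and costs almost nothing when $x>\varepsilon$.

Now send the same input twice. A 1 from $D_-$ lowers the posterior value of $x$ for the other letter, while a 1 from $D_+$ raises it. The third pair contains $D_-$ and collects a gain. The first pair contains no $D_-$ and largely escapes the penalty. The second pair exchanges $D_+$ for $D_-$, which the less noisy order permits at small cost.

### 3.2 The ordering (4)

The degradations $B_1\to A_2$ and $A_3\to B_3$ erase a component of a mixture. For $B_2\to A_3$, keep every unflagged output, and on seeing the flag simulate $A_3$ with input $*$.

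By (5) and (F1), $G_0\succeq G_1$. Hence $A_1\succeq B_1$.

For the remaining relation, let
$$d(u)=u\log\frac u\eta+(1-u)\log\frac{1-u}{1-\eta}.$$
Then $d+h$ is affine, $d(\eta)=d'(\eta)=0$, and $d''(u)=1/(u(1-u))$. On the interval $[\eta(1-\theta),\eta(1+\theta)]$,
$$\frac{\max d''}{\min d''}\le\frac{1+\theta}{1-\theta}<\frac{21}{20}=\frac{a-1}2.\tag{7}$$
With $r=\eta\theta(x-\varepsilon)$, it follows that
$$\big(2H_{D_-}-(a-1)H_{D_+}\big)''(x)=\eta^2\theta^2\big[(a-1)d''(\eta+r)-2d''(\eta-r)\big]\ge0 .$$
By (2) and (F1), $A_2\succeq B_2$.

### 3.3 Proof of (a)

Let $\psi$ and $\chi$ be obtained from the convex functions
$$\gamma(H_{G_1}-H_{G_0})\qquad\text{and}\qquad 2H_{D_-}-(a-1)H_{D_+},$$
respectively, by subtracting their tangent lines at $x=\varepsilon$. Then $\psi,\chi\ge0$ on $[0,1]$. By (5), $\psi''(x)=\kappa f(x/\varepsilon)$, so (6) gives
$$\psi(x)\ge12\eta\theta^2(x-\varepsilon)^2\qquad(0\le x\le\varepsilon).\tag{8}$$

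Under $p_{x,t}$, the probability that $D_\pm=1$ is $u_\pm=u\pm\delta$, where
$$u=\eta+t(\tfrac12-\eta)\ge\eta,\qquad \delta=(1-t)\eta\theta(x-\varepsilon).$$
Note that $|\delta|\le\eta\theta$ and $u_\pm\in[\eta(1-\theta),\frac12]$.

The quantities $1-t$, $(1-t)x$ and $u_\pm$ are affine in the input law. Every affine function of the input law is the expectation of a function of $X$. By (2) and (3), we can therefore choose $\ell$ so that
$$F(p_{x,t})=-w\Big[(1-t)\big(\psi(x)+\chi(x)\big)+d(u_+)-\tfrac34d(u_-)\Big].\tag{9}$$
We show that the bracket is nonnegative.

*Case $\delta\ge0$.* If $u_-\ge\eta$, then $d(u_-)\le d(u_+)$ by monotonicity. Otherwise $\eta-\delta\le u_-<\eta$ and $u_+\ge\eta+\delta$. Taylor's formula and (7) give
$$d(u_-)\le d(\eta-\delta)\le\tfrac{21}{20}d(\eta+\delta)\le\tfrac{21}{20}d(u_+).$$
In both situations $\frac34d(u_-)\le d(u_+)$.

*Case $\delta<0$.* Here $x<\varepsilon$. On $[\eta(1-\theta),\frac12]$ we have $d''\le2/\eta$. Integrating $((d')^2)'=2d'd''$ from $\eta$, in either direction, gives $(d')^2\le4d/\eta$. Thus $\sqrt d$ is $\eta^{-1/2}$-Lipschitz on this interval, and
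$$\sqrt{d(u_-)}\le\sqrt{d(u_+)}+2|\delta|/\sqrt\eta .$$
Using $(y+z)^2\le\frac43y^2+4z^2$ and then (8), we obtain
$$\tfrac34d(u_-)\le d(u_+)+\frac{12\delta^2}\eta\le d(u_+)+(1-t)\psi(x).$$

This proves (a).

### 3.4 Proof of (b)

Take $X'=X$, with law $p_{\varepsilon,\tau}$, where
$$\tau=\frac{\eta^2\theta^2\varepsilon}{(\frac12-\eta)^2}.$$
Then
$$F^{(2)}=2F(p_{\varepsilon,\tau})-\Delta_1-\Delta_2-\Delta_3,\qquad \Delta_k=I(A_k;A_k')-\beta_kI(B_k;B_k').\tag{10}$$
We fix $\eta$, let $\varepsilon\to0$, and measure each term in units of
$$\Lambda=\frac{\eta^2\theta^4\varepsilon^2}{2(1-\eta)^2}.$$

Two bits with means $\eta+O(\varepsilon)$ and covariance $c=O(\varepsilon)$ have mutual information
$$\frac{c^2}{2\eta^2(1-\eta)^2}+O(\varepsilon^3).\tag{11}$$
This is the Taylor expansion of relative entropy, since each entry of their joint law differs from the product law by $\pm c$.

**The one-letter term.** At $p_{\varepsilon,\tau}$ we have $\psi=\chi=\delta=0$. By (9),
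$$2F(p_{\varepsilon,\tau})=-\frac w2\,d\big(\eta+\tau(\tfrac12-\eta)\big)=-\frac{w\,\eta(1-\eta)}{2(\frac12-\eta)^2}\,\Lambda+o(\varepsilon^2).\tag{12}$$

**The third pair.** For signs $s,s'\in\{+1,-1\}$, the law of total covariance gives
$$
\begin{aligned}
\operatorname{Cov}(D_s,D'_{s'})&=(1-\tau)ss'\eta^2\theta^2\varepsilon(1-\varepsilon)+\tau(1-\tau)(\tfrac12-\eta)^2\\
&=(1+ss')\eta^2\theta^2\varepsilon+O(\varepsilon^2).
\end{aligned}
$$
By (11), $I(D_s;D'_{s'})$ equals $4\Lambda+o(\varepsilon^2)$ for equal signs and $o(\varepsilon^2)$ for opposite signs. By (2),
$$\Delta_3=w^2\big(16+4-\tfrac{11}8\cdot16\big)\Lambda+o(\varepsilon^2)=-2w^2\Lambda+o(\varepsilon^2).\tag{13}$$

**The second pair.** Let $I_0$ denote mutual information when $X=X'$ is Bernoulli$(\varepsilon)$. For any flagged channel,
$$I\big(M^*;(M^*)'\big)=h(\tau)+(1-\tau)I_0(M;M').$$
The term $h(\tau)$ cancels in both $\Delta_1$ and $\Delta_2$.

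Under the Bernoulli law, $\operatorname{Cov}(D_s,D'_{s'})=ss'\eta^2\theta^2\varepsilon(1-\varepsilon)$. Hence $I_0(D_s;D'_{s'})=\Lambda+o(\varepsilon^2)$ for all signs, and
$$\Delta_2=w^2(a^2-9)\Lambda+o(\varepsilon^2)=0.61\,w^2\Lambda+o(\varepsilon^2).\tag{14}$$

**The first pair.** By (2),
$$\frac{\Delta_1}{(1-\tau)w^2}=2a\gamma\big[I_0(G_0;D_+')-I_0(G_1;D_+')\big]+\gamma^2\big[I_0(G_0;G_0')-I_0(G_1;G_1')\big].$$
The last term has absolute value at most $\gamma^2h(\varepsilon)$. This is $o(\varepsilon^2)$ because $\gamma=O(\varepsilon)$.

Under the Bernoulli law, let $\xi=\Pr(X=1\mid D_+')$. Then $\mathbb E\xi=\varepsilon$ and $I_0(G_i;D_+')=H_{G_i}(\varepsilon)-\mathbb EH_{G_i}(\xi)$. The first term therefore equals $2a\,\mathbb E\psi(\xi)$. Bayes' rule gives
$$\frac\xi\varepsilon=\begin{cases}1+\theta(1-\varepsilon)&\text{with probability }\eta,\\[3pt] 1-\dfrac{\eta\theta(1-\varepsilon)}{1-\eta}&\text{with probability }1-\eta.\end{cases}$$

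Define $g$ on $(0,\infty)$ by $g''=f$ and $g(1)=g'(1)=0$. This function depends only on $N$, and $\psi(\varepsilon v)=\kappa\varepsilon^2g(v)$. Hence
$$\Delta_1=b(\eta)\,w^2\Lambda+o(\varepsilon^2),\tag{15}$$
where
$$b(\eta)=\frac{96a(1-\eta)^2}{\theta^2}\left[g(1+\theta)+\frac{1-\eta}\eta\,g\Big(1-\frac{\eta\theta}{1-\eta}\Big)\right].$$
Since $g(1)=g'(1)=0$, the second term in the bracket is $O(\eta)$. By (6),
$$g(1+\theta)\le\theta\int_1^\infty f(v)\,dv\le\frac{2\theta}N.$$
Thus
$$\lim_{\eta\to0}b(\eta)\le\frac{192a}{\theta N}=0.2976 .$$

**Conclusion.** The coefficient of $\Lambda$ in (12) tends to zero with $\eta$. Combining (10) with (12)–(15),
$$\lim_{\eta\to0}\ \lim_{\varepsilon\to0}\ \frac{F^{(2)}}{w^2\Lambda}\ \ge\ 2-0.61-0.2976\ >\ 1 .$$
Choosing $\eta$ and then $\varepsilon$ sufficiently small proves (b). ∎

## 4. From the inequality to a broadcast channel

**Proposition 5.** There are a four-receiver less noisy channel $W_0$, with link 3 degraded, and weights $0<\lambda_1<\dots<\lambda_4$ such that
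$$\sigma_\lambda(W_0^2)>2\sigma_\lambda(W_0).$$

*Proof.* Fix the objects of Proposition 4.

**Preparation.** For $k=1,2$, replace $B_k$ by the equivalent channel $(B_k,A_{k+1})$, where $A_{k+1}$ is generated from $B_k$ by the degrading map. This adds a linear function of $p$ to $H_{B_k}(p)$. It adds the same function of each input marginal to $H(B_k,B_k')$. We absorb the change in $\ell$.

Thus we may assume that $A_{k+1}$ is a function of $B_k$. Let $A_4$ be constant, so that this also holds for $k=3$.

Next choose a constant $c_0$ and a channel $B_0$, conditionally independent of $A_1$ given $X$, such that
$$H(B_0|X=x)+H(A_1|X=x)=c_0-\ell(x)\qquad\text{for all }x.\tag{16}$$
This is possible for large $c_0$, because every nonnegative number is the entropy of a finite distribution. Other ways of building a linear term into a channel appear in [6, 11].

Fix $q$ and identify the output alphabets of $B_0,\dots,B_3$ with subsets of $\mathbb Z_q$.

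**The channel.** Let $m\ge4$, and let $e_1,\dots,e_m$ be the unit vectors of $\mathbb Z_q^m$. The input of $W_0$ is
$$\bar X=(X,V_1,V_2,V_3,V_4),\qquad X\in\{0,1,*\},\quad V_k\in\mathbb Z_q^m .$$
Write $V_{>k}=(V_{k+1},\dots,V_4)$. Receiver $k$ observes
$$Y_k=\big(J_k,\ V_k+B_{k-1}e_{J_k},\ A_k,\ V_{>k}\big).$$
Here $(B_{k-1},A_k)$ is generated from $X$ as above, and $J_k$ is uniform on $\{1,\dots,m\}$ and independent of everything else.

For $k\le3$, (F2) gives
$$Y_k\to(A_k,V_{>k})\succeq(B_k,V_{>k})\to Y_{k+1}.$$
For $k=3$ the middle relation is a degradation. So $W_0$ is less noisy and link 3 is degraded.

Take
$$\lambda=\Big((1-\tfrac1m)^2,\ 1-\tfrac1m,\ 1,\ \tfrac{11}8\Big).$$
Then
$$\lambda_k\le(1-\tfrac1m)\lambda_{k+1}\qquad(k=1,2,3).\tag{17}$$
Put
$$L=\log m+m\log q,\qquad \Gamma=(m\log q)\sum_{k=1}^4\lambda_k-\lambda_1c_0 .$$
By (16),
$$H(Y_1|\bar X)=\log m+c_0-\mathbb E\,\ell(X).\tag{18}$$
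Below, the constants in $O(1/m)$ depend only on $\ell$ and the alphabets of the fixed channels $A_k,B_k$.

**One-letter upper bound.** Take any admissible $U_2,U_3,U_4$, and set $T_k=(U_{k+1},V_{>k})$ for $k=1,2,3$. The first two entries of $Y_k$ take at most $e^L$ values. Hence $H(Y_4)\le L$ and
$$H(Y_k|U_{k+1})\le L+H(V_{>k}|U_{k+1})+H(A_k|T_k).\tag{19}$$

The output $Y_{k+1}$ reveals all of $V_{>k}$ except one uniformly chosen coordinate of $V_{k+1}$. Therefore
$$
\begin{aligned}
H(V_{>k}|Y_{k+1},U_{k+1})&\le\frac1m\sum_{i=1}^mH\big(V_{k+1,i}\,\big|\,(V_{k+1,j})_{j\ne i},U_{k+1}\big)\\
&\le\frac1mH(V_{>k}|U_{k+1}).
\end{aligned}
$$
The second step is Han's inequality: drop the conditioning on the coordinates $j>i$ and apply the chain rule.

Given $V_{>k}$, the variables $Y_{k+1}$ and $(J_{k+1},B_k)$ determine each other. It follows that
$$
\begin{aligned}
H(Y_{k+1}|U_{k+1})&=H(Y_{k+1}|T_k)+I(V_{>k};Y_{k+1}|U_{k+1})\\
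&\ge\log m+H(B_k|T_k)+(1-\tfrac1m)H(V_{>k}|U_{k+1}).
\end{aligned}\tag{20}
$$

Insert (18)–(20) into (1). By (17), each term $H(V_{>k}|U_{k+1})$ has a nonpositive coefficient and can be dropped. Also $\lambda_k=1+O(1/m)$ and $\lambda_{k+1}=\beta_k+O(1/m)$ for $k\le3$. The weighted sum is therefore at most
$$\Gamma+\sum_{k=1}^3\big[H(A_k|T_k)-\beta_kH(B_k|T_k)\big]+\mathbb E\,\ell(X)+O(1/m).$$

For $k=1,2$, we have $\beta_k=1$ and $A_k\succeq B_k$, and $T_3$ is a function of $T_k$. By (F1), replacing $T_k$ by $T_3$ cannot decrease the $k$th bracket. After this replacement, the three brackets and $\mathbb E\,\ell(X)$ sum to $\mathbb E\,F(p_{X|T_3})$. This is nonpositive by Proposition 4(a). Thus
$$\sigma_\lambda(W_0)\le\Gamma+O(1/m).\tag{21}$$

**Two-letter lower bound.** Let $(X,X')$ have the law in Proposition 4(b). Let all $V_k,V_k'$ be uniform, independent of each other and of $(X,X')$. Put $U_{k+1}=(V_{>k},V'_{>k})$. The uniform vectors $V_k,V_k'$ hide $B_{k-1},B_{k-1}'$ completely, so
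$$
\begin{aligned}
H(Y_k,Y_k'|U_{k+1})&=2L+H(A_k,A_k')&&(1\le k\le4),\\
H(Y_{k+1},Y_{k+1}'|U_{k+1})&=2\log m+H(B_k,B_k')&&(1\le k\le3).
\end{aligned}
$$
By (1) and (18),
$$\sigma_\lambda(W_0^2)\ge2\Gamma+F^{(2)}-O(1/m).\tag{22}$$
Since $F^{(2)}>0$ does not depend on $m$, (21) and (22) prove the proposition for large $m$. ∎

## 5. Proof of Theorem 1

Let $W_0$ and $\lambda$ be as in Proposition 5. Form $W$ by adding one input symbol $\diamond$, which produces a new output symbol $\diamond$ at every receiver. As with flags, $W$ is less noisy and link 3 is degraded. Put
$$\alpha_i=\exp\big(\sigma_\lambda(W_0^i)/\lambda_4\big),\qquad\alpha_0=1 .$$

We first show that
$$\exp\big(\sigma_\lambda(W^n)/\lambda_4\big)=\sum_{i=0}^n\binom ni\alpha_i.\tag{23}$$
This is the usual formula for a sum of channels; see [5] for a two-receiver version.

Let $Y_k$ now denote the outputs of $W^n$, and let $T\subseteq\{1,\dots,n\}$ be the set of positions whose input is not $\diamond$. The set $T$ is a function of the input and of each output. Hence
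$$I(U_k;Y_k|U_{k+1})=I(U_k;T|U_{k+1})+I(U_k;Y_k|U_{k+1},T).$$
The first terms on the right sum over $k$ to $H(T)$. Given $T$, the nested auxiliaries are admissible for $W_0^{|T|}$. So the weighted sum is at most
$$\lambda_4\big(H(T)+\mathbb E\log\alpha_{|T|}\big).$$
This value is approached by including $T$ in every auxiliary and choosing nearly optimal conditional laws. Maximizing over the law of $T$ gives (23).

Independent choices of auxiliaries show that $\alpha_{i+j}\ge\alpha_i\alpha_j$. Also $\alpha_i$ grows at most exponentially. By Fekete's lemma,
$$\rho:=\lim_i\alpha_i^{1/i}=\sup_{i\ge 1}\alpha_i^{1/i}<\infty .$$
Proposition 5 gives $\alpha_1<\sqrt{\alpha_2}\le\rho$. The sum in (23) is therefore strictly less than $(1+\rho)^n$ for every $n\ge1$.

On the other hand, for each $\rho'\in(0,\rho)$ there is $c'>0$ with $\alpha_i\ge c'(\rho')^i$ for all $i$. The sum is then at least $c'(1+\rho')^n$. Consequently, for every $n$,
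$$\frac1n\sigma_\lambda(W^n)<\lambda_4\log(1+\rho)=\lim_{r\to\infty}\frac1r\sigma_\lambda(W^r)\le\max_{R\in\mathcal C(W)}\lambda\cdot R,$$
where the last step is (F3). ∎

## 6. Proof of Theorem 2

By (F3), it suffices to prove $\sigma_\lambda(W^n)\le n\sigma_\lambda(W)$ for all $n$ and all $\lambda\ge0$.

**Reduction to nondecreasing weights.** Put $\bar\lambda_k=\max_{i\le k}\lambda_i$. We claim that $\sigma_{\bar\lambda}=\sigma_\lambda$ for every less noisy channel. Clearly $\sigma_{\bar\lambda}\ge\sigma_\lambda$.

Conversely, let $\{i,\dots,l\}$ be a maximal interval on which $\bar\lambda$ is constant. Its value there is $\lambda_i$. By (F1) and the chain rule,
$$\sum_{k=i}^lI(U_k;Y_k|U_{k+1})\le\sum_{k=i}^lI(U_k;Y_i|U_{k+1})=I(U_i;Y_i|U_{l+1}).$$
In each such interval, replace $U_{i+1},\dots,U_l$ by $U_{l+1}$. The $\lambda$-value of the new chain is at least the $\bar\lambda$-value of the old one. This proves the claim, so we assume $\lambda_1\le\dots\le\lambda_K$.

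**Subadditivity.** Let $\widetilde W=(Z_1,\dots,Z_K)$ be any less noisy channel with input $\widetilde X$ and with $Z_1\to\dots\to Z_j$. We show that
$$\sigma_\lambda(W\times\widetilde W)\le\sigma_\lambda(W)+\sigma_\lambda(\widetilde W).\tag{24}$$
Taking $\widetilde W=W^{n-1}$ then completes the proof by induction.

Let $U_2,\dots,U_K$ be admissible for the product channel. Realize the degradations $Z_1\to\dots\to Z_j$ and $E_j\to\dots\to E_{K-1}$ physically, with fresh randomness at each step. Here $E_j$ is generated from the input $X$ of $W$. For $1\le k\le K-1$, define
$$
(S_{k+1},T_{k+1})=\begin{cases}\big((U_{k+1},Z_{k+1}),\ (U_{k+1},E_j)\big),&k<j,\\[2pt] \big(U_{k+1},\ (U_{k+1},E_k)\big),&k\ge j.\end{cases}
$$
In each of the two sequences, every term is obtained from the preceding one using only fresh randomness. Hence $(S_k)$ is admissible for $W$, and $(T_k)$ is admissible for $\widetilde W$.

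Consider (1) for the product channel. Its first term is subadditive and its second is additive. It remains to prove that
$$\Sigma_k:=\varphi_k^Y(S_{k+1})+\varphi_k^Z(T_{k+1})-\varphi_k^{YZ}(U_{k+1})\ge0 .$$
Write $U=U_{k+1}$. We have
$$\varphi_k^{YZ}(U)=\varphi^Y_k(U)+\varphi_k^Z(U)-\lambda_kI(Y_k;Z_k|U)+\lambda_{k+1}I(Y_{k+1};Z_{k+1}|U).$$

For $k\ge j$, as in [8], this gives
$$\Sigma_k=\lambda_k\big[I(Y_k;Z_k|U)-I(E_k;Z_k|U)\big]+\lambda_{k+1}\big[I(E_k;Z_{k+1}|U)-I(Y_{k+1};Z_{k+1}|U)\big].$$
Both brackets are nonnegative by (F1), since $Y_k\succeq E_k\succeq Y_{k+1}$.

For $k<j$, it gives
$$\Sigma_k=\lambda_k\big[I(Y_k;Z_k|U)-I(Y_k;Z_{k+1}|U)-I(E_j;Z_k|U)\big]+\lambda_{k+1}I(E_j;Z_{k+1}|U).$$
Since $Z_{k+1}$ is physically degraded from $Z_k$, this equals
$$\lambda_k\big[I(Y_k;Z_k|U,Z_{k+1})-I(E_j;Z_k|U,Z_{k+1})\big]+(\lambda_{k+1}-\lambda_k)I(E_j;Z_{k+1}|U).$$
The bracket is nonnegative by (F1), because $Y_k\succeq E_j$ and $(U,Z_k,Z_{k+1})-X-(Y_k,E_j)$. The last term is nonnegative because the weights are nondecreasing. This proves (24). ∎

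## 7. Proof of Theorem 3

Suppose that (2) of Theorem 3 holds. Choose $j\le K-2$ such that all links in $\{1,\dots,K-2\}\setminus\{j\}$ belong to $\mathcal D$. Theorem 2 applies with $E_k=Y_{k+1}$ for $j\le k\le K-2$ and $E_{K-1}=Y_{K-1}$.

Suppose instead that two links $i<j\le K-2$ lie outside $\mathcal D$. Take the channel $(Y_1,\dots,Y_4)$ and the weights from Section 5, and form a $K$-receiver channel as follows:

- receivers $1,\dots,i$ observe $Y_1$;
- receivers $i+1,\dots,j$ observe $Y_2$;
- receivers $j+1,\dots,K-1$ observe $Y_3$;
- receiver $K$ observes $Y_4$.

This channel is less noisy, and every link other than $i$ and $j$ is degraded.

Give each receiver the weight of the output it observes. Within each group the mutual informations telescope, so $\sigma_\lambda$ of every power of the channel is unchanged. The strict inequality at the end of Section 5 therefore holds for this channel for every $n$. ∎
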